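# Heegaard Floer invariants from densely pointed diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manolescu, Ozsváth and Thurston proved that the Heegaard Floer homology of three-manifolds and the mixed invariants of four-manifolds are algorithmically computable modulo 2. We give a short proof of both theorems that avoids the link surgery formula. We show that every three-manifold has, for every N, a Heegaard diagram whose differential modulo U^N counts only empty rectangles, octagons and annuli.

## 1. Introduction

We work over F = Z/2. As in [MOT], HF⁻ and HF^∞ are completed with respect to U. We prove the two main theorems of Manolescu, Ozsváth and Thurston [MOT, Theorems 1.2 and 1.3].

**Theorem 1.** There is an algorithm which, given a grid diagram of a framed link in S³ and a Spin^c structure on the surgered manifold, computes HF⁻, HF^∞ and HF⁺ as relatively graded F[[U]]-modules.

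**Theorem 2.** There is an algorithm which, given a handle decomposition of a closed oriented four-manifold X with b₂⁺ > 1 (for example a cut link presentation) and a Spin^c structure 𝔰, computes the mixed invariant Φ(X,𝔰) ∈ F.

**Previous work.** Link Floer homology in S³ was computed in [MOS]. The hat version for three-manifolds was computed by Sarkar and Wang [SW], and later in [LOT]. Ozsváth, Stipsicz and Szabó [OSS] computed the truncation U² = 0 using branched covers of grids. They observed that in their diagrams the counts depend on analytic choices already for U³ = 0.

The only earlier proof of Theorems 1 and 2 known to me is that of [MOT]. It rests on the link surgery formula [MO] in its form for grids, with hyperboxes and free resolutions. It then needs enhanced domains, formal complex structures, and a vanishing theorem for the cohomology of positive domains.

**What is new.** An embedded rectangle or octagon from **x** to **y**, with convex corners, is *empty* if it contains no points of **x** ∪ **y** other than its corners. An *empty annulus* is an embedded annulus with the following properties, up to exchanging α and β:

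- one boundary circle has four convex corners, and the other is a whole α-curve carrying a point v ∈ **x** ∩ **y**;
- it contains no points of **x** ∪ **y** other than v and the corners;
- the β-arc entering it at v leaves through an α-side.

**Theorem 3.** For every N, every closed connected oriented three-manifold has an admissible multi-pointed Heegaard diagram with the following property. Each nonnegative domain of index one, with total multiplicity less than N at the basepoints, is an empty rectangle, octagon or annulus, and contributes 1 to the differential.

The diagrams are the branched covers used in [OSS], but with densely scattered basepoints. This forces the relevant domains to be thin, and Gauss–Bonnet then classifies them. Theorem 1 follows in Section 5.

The second new result, Lemma 6, identifies a two-handle map, in any range of degrees, with the inclusion of a subcomplex. It reduces Theorem 2 to the same three counts.

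We use no surgery formula or exact triangle, and no result of [MO] or [MOT]. Like theirs, our algorithms are far from practical. We do not treat their further application to the link surgeries spectral sequence.

## 2. Standard facts

A multi-pointed diagram (Σ, α, β, w₁, …, wₙ) has one basepoint in each component of Σ∖α and of Σ∖β. *Admissible* means weakly admissible. The Floer complex is free over F[[U₁, …, Uₙ]]. Its differential counts holomorphic representatives of nonnegative domains of index one, and the exponent of Uᵢ is the multiplicity at wᵢ.

**(F1)** [Li] Representatives can be viewed as curves in Σ × [0,1] × R. The index of a domain D from **x** to **y** is μ(D) = e(D) + n_**x**(D) + n_**y**(D). Here e is the Euler measure, and n_**x** is the sum over the points of **x** of the average of the four adjacent multiplicities.

**(F2)** Two diagrams with marked points that define the same balanced sutured manifold are related by isotopies, handleslides and stabilizations avoiding the marked points [Ju, Proposition 2.15]. Admissible diagrams can be so related through admissible ones. These moves induce homotopy equivalences, linear in all the Uᵢ, whose maps and homotopies count nonnegative domains [OS1, OS4, Ze].

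**(F3)** Insert into a region a small α-circle and a small β-circle meeting twice, with a new basepoint in the lens where their discs overlap. The complex C becomes the cone of U′ + Uᵢ on C[U′]. Here wᵢ is the basepoint in the surrounding component of Σ∖α, and the term U′ comes from the lens. See [OS4, Proposition 6.5], [MOS, §2] and [Ze].

Facts (F2) and (F3) also hold with twisted coefficients, since their proofs keep track of domains.

## 3. Flat diagrams

Let 𝕋 = R²/Z² and let π: Σ → 𝕋 be a connected simple branched cover. Pull back the metric and the horizontal and vertical foliations. The ramification points become *cone points* of angle 4π.

An *N-flat diagram* is a multi-pointed diagram on such a surface, together with a number ε < 1/4, satisfying the following conditions.

1. Distinct branch values differ by more than ε in each coordinate.
2. The horizontal and vertical leaves through each cone point are figure eights, each made of two *loops* of length one.
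3. The α-curves are regular horizontal leaves and the β-curves are regular vertical leaves.
4. Some basepoints are called *free*. Every cone point is a free basepoint, and every open flat square of side ε/(2N+1) contains at least N free basepoints.

All squares and rectangles have horizontal and vertical sides. Until Section 7 all basepoints are free.

A loop leaves its cone point and returns along directions making an angle π. We call the side containing this angle the *inner side* of the loop. The leaves on that side within distance ε are closed of length one. By (4), some of them are curves of the diagram.

**Lemma 4.** Every closed connected oriented three-manifold Y has an N-flat diagram. Every N-flat diagram is admissible.

*Proof.* By [Hi, Mo], Y is a simple threefold cover of S³ branched over a link J. Put J in grid position. It then meets the Heegaard torus 𝕋 in finitely many points, joined by horizontal arcs pushed into one solid torus and vertical arcs pushed into the other. Tilt the arcs slightly so that these points have distinct coordinates. This gives (1).

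A horizontal circle avoiding these points bounds a meridian disc. The disc meets J once if the circle passes between the ends of a tilted horizontal arc, and otherwise misses J. Finitely many such discs cut the solid torus into balls, each containing at most one unknotted arc of J. The preimages of these balls are unions of balls. The same holds vertically.

So the preimage Σ of 𝕋 is a Heegaard surface. Its regular horizontal leaves bound disjoint discs on one side, and its regular vertical leaves do so on the other. On one side of each branch value the horizontal circles have trivial monodromy, and likewise vertically. This gives (2).

Choose basepoints satisfying (4) whose projections have distinct coordinates. The space of horizontal leaves is a finite graph. The basepoints inject into it and occupy all its vertices. Choose one α-curve in each complementary interval, and choose the β-curves likewise. Each component of Σ∖α or Σ∖β is then an annulus or a pair of pants containing exactly one basepoint.

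For admissibility, let D ≥ 0 be a periodic domain vanishing at the basepoints. Its jump across each curve is constant. The region containing a basepoint touches every boundary curve of its annulus or pair of pants. So the jump is nonnegative in both directions, and hence zero. Thus D = 0. ∎

## 4. Domains in a flat diagram

Theorem 3 follows from Lemma 4 and the next proposition.

**Proposition 5.** In an N-flat diagram, let D ≠ 0 be a nonnegative domain from **x** to **y** with μ(D) ≤ 1 and total multiplicity less than N at the free basepoints. Then μ(D) = 1, and D is an empty rectangle, octagon or annulus. It contributes 1 to the differential.

Let K be the total multiplicity of D at the cone points, and put P = n_**x**(D) + n_**y**(D). The regions are rectangles, apart from one octagon around each cone point. So (F1) reads

μ(D) = P − K.

### Step 1. D is thin

A *box* is an isometrically immersed closed Euclidean rectangle with no cone point in its interior. We claim:

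(∗) Every box in the support of D has a side shorter than ε.

Since K < N, we have P ≤ N. On each α-curve occurring in ∂D, the points of **x** and **y** together contribute at least 1/2 to P. So at most 2N α-curves occur in ∂D, and likewise at most 2N β-curves.

A square of side ε therefore contains an open square of side ε/(2N+1) on which D is constant. By (4), that constant is zero. This proves (∗).

### Step 2. A surface over D

We use the construction of [OS1, Lemma 2.17] and [Li, Lemma 4.1]. Over a region of multiplicity m, stack m copies of it. Glue copies across α-edges starting from the bottom of the stacks, and across β-edges starting from the top. This gives a compact flat surface S → Σ with K cone points.

Going around a vertex shifts the sheet numbers by the alternating sum of the four multiplicities. At a vertex in exactly one of **x** and **y**, the shift is ±1. So all points of S over such a vertex are boundary points.

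At any other vertex, the sheets in the four quadrants can be labelled consistently by the integers in intervals (L_h, R_v], where h ∈ {west, east} and v ∈ {south, north}. A label cannot occur in only one quadrant, since the opposite quadrant would then have negative multiplicity. So over this vertex S has only regular interior points and straight boundary points.

A *direction* is a horizontal or vertical tangent direction at a boundary point of S, pointing into the interior. A boundary point of angle mπ/2 has m − 1 directions. Define two classes:

- class 1 consists of the vertical directions over **x** and the horizontal directions over **y**;
- class 2 consists of the horizontal directions over **x** and the vertical directions over **y**.

A direction over **x** ∩ **y** is in both classes. Let k₁, k₂ be the sizes of the classes, and let i be the number of interior points of S over **x** ∩ **y**.

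The number 2πP is the total angle of S over **x** plus the total angle over **y**. Gauss–Bonnet gives χ(S) = −K + ∑(1/2 − m/4), summed over boundary points. Hence

μ(D) = χ(S) + (k₁ + k₂)/2 + 2i.  (1)

### Step 3. Cutting S into convex polygons

Take the smaller class. Cut S along each of its directions in turn, as far as the first boundary point, skipping directions that lie on earlier cuts. The cuts run along α- and β-curves, and each raises χ by one. Consecutive directions at a point lie in different classes, so afterwards all angles are π/2 or π.

Suppose a horizontal segment joining cone points survives. It covers a loop. Let a be the nearest α-curve on the inner side of that loop. The β-edges from the points of **x** and **y** on a cross the loop, and they lift to edges crossing our segment. One of these lifts would have been cut unless it starts at an interior point over **x** ∩ **y**. The same applies to vertical segments.

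Each such interior point accounts for at most one horizontal and one vertical segment. Sever each surviving segment by one more maximal perpendicular cut. By (1), the resulting surface S′ has

χ(S′) ≤ μ(D).

Let p be a cone point of S′. The eight horizontal and vertical rays from p end on the boundary, so they have length less than one. In each of the eight quadrants take a maximal box with corner p. It contains no other cone point, by (∗) and condition (1) of Section 3.

By maximality, each of the two far sides of the box meets ∂S′ in a segment. Since all angles are at most π, the whole side lies in ∂S′. The eight boxes thus form an octagon, which maps to the component of p by a local isometry preserving the boundary. This map is a covering, and it has degree one because p has one preimage.

So each component containing a cone point is an octagon with exactly one cone point. The other components have χ ≥ 0 by Gauss–Bonnet. Therefore

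K ≤ μ(D) ≤ 1 and P ≤ 2.

An interior point over **x** ∩ **y** contributes 2 to P, and ∂D ≠ 0 contributes more. Hence i = 0.

Every boundary circle of S′ now has a corner. Otherwise it would cover a curve of the diagram and pass an uncut direction of the chosen class. There are no closed components, by (∗). So every component has χ = 1. It follows that μ(D) = 1 and that S′ is a single rectangle or octagon.

### Step 4. The three shapes

**The case K = 0.** Here P = 1, and D is an immersed rectangle with a side shorter than ε. If two of its points had the same image, they would differ by an integer vector parallel to the long sides. Both long sides would then cover their curves, giving P ≥ 2. So D is embedded. Its corners account for all of P, so it is empty.

**The case K = 1.** Here P = 2. We use indices modulo 8 and the following notation:

- ρ₁, …, ρ₈ are the rays of the octagon S′ in cyclic order, and r_j < 1 is the length of ρ_j;
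- B_j is the box between ρ_j and ρ_{j+1}, and c_j ∈ Σ is the image of its far corner;
- P_j is the contribution of B_j to P.

As zero-chains, **x** − **y** = ±∑(−1)^j c_j. So c_j lies in **x** ∪ **y**, and P_j ≥ 1/4, unless c_j coincides with a corner of opposite parity.

Call a loop *covered* if the two rays running along it have total length at least one. Cut 𝕋 along the two circles through π(p), obtaining a unit square. Each box projects to a rectangle at one corner of this square.

If two distinct points of S′ have the same image, they lie in two boxes whose images agree over the whole intersection of their projections, by uniqueness of lifts. These boxes cannot sit at the same corner of the square, because they differ near p. This leaves two possibilities.

- **(a)** They sit at adjacent corners, which happens exactly when their parities differ. Then they lie along the same side of a covered loop.
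- **(b)** They sit at opposite corners. Then each contains the far corner of the other.

If no loop is covered, all P_j equal 1/4. So no box contains a point of **x** ∪ **y** other than its own far corner, and the eight corners are distinct. This excludes (b), and D is an empty octagon.

Otherwise, by symmetry, assume that ρ₁ and ρ₃ cover a horizontal loop and that ρ₂ points up. By (∗), r₂ < ε. So the top side of B₁ ∪ B₂ covers an α-curve a. The points of **x** and **y** on a give P₁ + P₂ ≥ 1. The boxes along this loop are B₈, B₁, B₂, B₃.

No second loop is covered, because each possibility gives P > 2:

- *The other horizontal loop.* Then two α-curves just above the level of p each contribute at least 1. One of r₄, r₈ is less than ε, so a third α-curve, just below that level, occurs in ∂D. Thus P ≥ 5/2. For the same reason, the two vertical loops cannot both be covered.
- *The loop along ρ₄, ρ₆* (or, symmetrically, ρ₆, ρ₈). Then P₄ + P₅ ≥ 1 and P₇ ≥ 1/4. Thus P ≥ 9/4.
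- *The loop along ρ₂, ρ₄* (or, symmetrically, ρ₈, ρ₂). Then a side of B₂ ∪ B₃ covers a β-curve b. The points of **x** on a ∪ b contribute at least 3/4 to P₁ + P₂ + P₃, even if they coincide. So do the points of **y**. Also P₅, P₆, P₇ ≥ 1/4. Thus P ≥ 9/4.

Consequently P₄, …, P₇ ≥ 1/4. Since P = 2, all these inequalities are equalities and P₃ = P₈ = 0. By (a) this forces c₃ = c₈. That is, r₁ + r₃ = 1 and r₄ = r₈, and this last length is less than ε by (∗). The sides at the ends of ρ₁ and ρ₃ therefore coincide. Gluing them gives an annulus with inner boundary a and corners c₄, …, c₇.

An overlap of type (b) would involve an upward box and a downward box of total height at least one. Since r₂, r₄, r₈ < ε, the upward box would be B₅ or B₆. Its far corner would then lie in another box, contradicting the equalities above.

So the annulus is embedded and empty. Every vertical arc entering it from a leaves through the bottom side of B₈ ∪ B₃, which is an α-side.

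### Step 5. The counts

These counts are standard; compare [Ra, Lemma 9.11], [OS1, §9] and [OSS]. We recall the argument.

By Step 3, every nonzero nonnegative domain contained in D has positive index. So D admits no breaking or bubbling, and its count is independent of generic choices. We may use a split complex structure and generically perturbed curves [OS1, Proposition 3.9].

The source of the nonconstant component is D itself. For the annulus, it is D slit from v along the β-arc. The real part of the map to [0,1] × R must be the bounded harmonic function equal to 0 on α and 1 on β. The map exists, uniquely up to translation, exactly when this function has a single-valued conjugate.

For a polygon this always holds. For the annulus, the flux through a core circle must vanish. As the slit shrinks, the flux tends to a nonzero limit. As the slit approaches the outer α-side, the flux diverges with the opposite sign. So the count is odd. ∎

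## 5. Proof of Theorem 1

From the framed link, construct a one-pointed diagram for the surgered manifold. Make it strongly admissible for the given Spin^c structure by winding [OS1, §5]. Let C₀ be its completed complex in that Spin^c structure, and let m be the rank of C₀.

By Smith normal form, C₀ is a graded direct sum of copies of F[[U]] and of cones of powers U^a. There are finitely many nonnegative domains of index one [OS1, Lemma 4.14], and integer programming lists them. Let e bound their multiplicities at the basepoint. Every minor of the differential is a polynomial of degree at most me. So all the exponents a are less than k := me + 1.

Put N = 2k + 1. Enumerate the N-flat diagrams with rational coordinates. Also enumerate the diagrams obtained from ours by adding basepoints and making Heegaard moves. By Lemma 4 and (F2), the two lists eventually contain isomorphic diagrams. The moves identify the Spin^c structures.

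Let C be the complex of this flat diagram in the given Spin^c structure. Write U = U₁, tᵢ = Uᵢ + U₁ and I = (t₂, …, tₙ). The ideal (U^{2k}) + I² contains every monomial of degree N. So Proposition 5 lets us compute the map

H(C/((U^{2k}) + I²)) → H(C/((U^k) + I)).  (2)

By (F2) and (F3), C is homotopy equivalent to the tensor product of C₀ with the Koszul complex of t₂, …, tₙ. So (2) is the tensor product of two maps:

H(C₀/U^{2k}) → H(C₀/U^k) and H(F[t]/I² ⊗ Λ) → Λ,

where Λ is the exterior algebra on n − 1 generators. The first has image HF⁻/U^k, as one checks on each summand of C₀. The image of the second consists of the elements killed by all contractions, so it is F.

Thus the image of (2) is the relatively graded module HF⁻/U^k. Its summands of length k correspond to the free summands of C₀. Those of length a < k correspond to the cones of U^a. This determines C₀ up to graded homotopy equivalence, and hence determines HF⁻, HF^∞ and HF⁺. ∎

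## 6. Two-handle maps as inclusions

Take an admissible one-pointed diagram (Σ, α, β, w), and a generator **x**₀ in a torsion Spin^c structure. The totally twisted complex 𝒞 = CF^∞ has an F-basis of pairs (**x**, D), where D is a domain from **x**₀ to **x**. The degree of this pair is −μ(D). The differential adds holomorphic domains to D, the variable U adds Σ, and the second homology of the manifold acts by adding periodic domains.

Let Z be a finite set of points off the curves, containing w. For z ∈ Z define the *level* ℓ_z(**x**, D) = n_z(D) + c_z, where the c_z are constants and c_w = 0. The differential does not decrease levels. Define:

- 𝒞⁻_Z, the subcomplex spanned by the elements with ℓ_z ≥ 0 for all z ∈ Z;
- 𝒞⁺_Z, the quotient complex spanned by the elements with ℓ_z < 0 for all z ∈ Z.

For Z = {w} these are the twisted CF⁻ and CF⁺. By (F2), their homotopy types are unchanged by moves avoiding Z.

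A two-handle is described by a triple (Σ, α, β, γ, w). Here γ₁ meets β₁ in one point θ, and the other γ_j are small translates of the β_j. Let Θ be the top generator for (β, γ). We always work modulo the thin periodic domains between β_j and γ_j.

Fix a Spin^c structure 𝔰 on the cobordism. A basis of 𝒞(α,γ) is given by the triangle domains ψ from (**x**₀, Θ) that represent 𝔰. The degree of ψ is −μ(ψ), and its levels are n_z(ψ) + c_z. The triangle map adds holomorphic triangles to D.

**Lemma 6.** Suppose that the attaching circle is rationally null-homologous and that 𝔰 is torsion on both ends. Given Z and δ ∈ Z, one can find isotopies of α and γ₁ avoiding Z, and two points z₊, z₋, with the following property. The triangle map restricts to

𝒞⁻_Z(α,β) → 𝒞⁻_{Z ∪ {z₊,z₋}}(α,γ),

where c_{z±} = 0, and this map is an isomorphism in degrees at least δ.

The proof adapts the winding argument for large surgeries [OS2, §4; Ra]. The statement was suggested by the filtrations that cables of the dual knot induce on the surgery formula [HL, Zh].

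*Proof.* **Winding.** By finger moves of α, make the region of w in (α,β) touch β₁ on both sides. Take a thin annulus [−2,2] × R/Z around β₁ = {0} × R/Z. We may assume that it misses Z, that α and γ₁ cross it horizontally, and that θ = (0,0). Choose z± on the circles {±1} × R/Z, inside the (α,β)-region of w.

Inside the annulus, replace γ₁ by the graph of the piecewise linear function f with

f(±2) = 0, f(±1) = ±q,

where q is a large integer. We call the part of the graph over [−1,1] the *middle*.

Each generator **x** of (α,β), together with a lift τ ∈ (−q,q) of the height of its point on β₁, determines a *standard triangle*. It consists of the immersed triangle with vertices (0,0), (0,τ), (τ/q,τ), and of small triangles on the other curves. Orient R/Z so that these are positive domains from (**x**,Θ). Each has index zero, misses Z and z±, and has exactly one holomorphic representative.

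By hypothesis, no periodic domain of (α,β) has β₁ in its boundary. So the triangles from **x**₀ that represent 𝔰 are those with a prescribed β₁-boundary, which is independent of q. For large q, each **x** in the Spin^c class of **x**₀ therefore has exactly one standard triangle ψ_**x** such that the domains D + ψ_**x** represent 𝔰. Its height τ does not depend on q. The injection

ι(**x**, D) = D + ψ_**x**

preserves degrees and levels. Its image consists of the ψ whose γ₁-boundary is an arc in the middle.

**All other basis elements have low degree.** Let ψ end at **y**. By symmetry, assume that the γ₁-coordinate of **y** has abscissa s ∈ [0,2]. If it lies outside the annulus, put s = 2. The γ₁-boundary of ψ is the arc going right from θ to this point, plus k full turns for some k ∈ Z. Write ≈ for equality up to O(|k|+1), with a computable constant independent of q.

Subtracting Σ or a periodic domain of (α,β) does not change μ − 2n_{z±}. After such subtractions, the multiplicities of ψ outside the annulus are ≈ 0. To see this, collapse the annulus onto β₁. This gives a chain in a fixed diagram, which is determined up to those subtractions by its corners and by k, and depends affinely on k.

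Let m(σ) be the average multiplicity of ψ on {σ} × R/Z. The actual multiplicities on that circle are ≈ m(σ). We have m′ = −(k+1)f′ on (0,s) and m′ = −kf′ elsewhere, with a bounded jump at 0. The sign is that of the standard triangles. Therefore

m(−1) ≈ kq, m(0) ≈ 0, m(1) ≈ −kq − f(min(s,1)), m(s) ≈ −(k+1)f(s).

Apply (F1) to ψ − ψ_{**x**₀}. Its Euler measure is ≈ 0, because the graph of f has bounded total curvature. So μ(ψ) ≈ m(0) + m(s), which gives

μ − 2n_{z₋} ≈ −2kq − (k+1)f(s),

μ − 2n_{z₊} ≈ 2kq + 2f(min(s,1)) − (k+1)f(s).

Note that 0 ≤ f(s) ≤ f(min(s,1)) ≤ q. If k ≤ −1, the first right-hand side is at least (|k|+1)q. If k ≥ 1, or if k = 0 and s ≥ 1, the second is at least (|k|+1)q.

So for large q, every ψ of degree at least δ with n_{z±}(ψ) ≥ 0 lies in the image of ι. Hence ι is a bijection between the bases of our two subcomplexes in those degrees.

The same calculation gives admissibility. A periodic domain containing γ₁ with coefficient k ≠ 0 has multiplicities ≈ ∓kq at z±.

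**Invertibility.** The triangle map respects the subcomplexes by positivity. In degrees at least δ, write it as ι ∘ (1 + g), where 1 comes from the standard triangles.

Every region of (α,β) has points outside the standard triangles. So g adds nonzero nonnegative (α,β)-domains of index zero. By admissibility there are only finitely many of these. Thus g is nilpotent, and 1 + g is invertible. ∎

## 7. Proof of Theorem 2

We use the following from [OS3]: duality, the composition law with twisted coefficients, the vanishing of cobordism maps on HF^∞ when b₂⁺ > 0, and the independence of the mixed map from the admissible cut.

Let d be the dimension associated with 𝔰. We may assume that d is even and nonnegative, since otherwise Φ = 0. We may also assume that X has one zero-handle and one four-handle.

The two-handles form a cobordism W from Y₁ to Y₂, both of which are connected sums of copies of S¹ × S². Apply the mixed map of W to the top class of HF⁻(Y₁) and multiply by U^{d/2}. The result lies in the bottom degree of HF⁺(Y₂). By the definition of the one- and three-handle maps, it is nonzero exactly when Φ(X,𝔰) = 1.

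### Ordering the handles

Consider the lattice of combinations of two-handles whose attaching classes vanish in H₁(Y₁). Let R be the radical of its intersection form. The quotient by R is H₂(X)/torsion. Choose a class h of positive square that is primitive in this quotient.

After handleslides, h and a basis of R are represented by handles. Attach these first. This splits W as W₁ ∪ W₂ along a three-manifold Y, and b₂⁺ is positive on both sides.

The attaching circles of W₁ are null-homologous in Y₁. Those of the reversed W₂ are null-homologous in Y₂, because classes from H₂(Y₂) lie in R and so involve no handle of W₂. Classes from H₂(Y) also lie in R, so they are torsion in H₂(X).

In W₁ and in the reversed W₂, slide and order the handles as follows. The first has positive square, the initial segments span nondegenerate lattices for as long as possible, and a basis of the radical comes last. Then each attaching circle is rationally null-homologous when it is used, and 𝔰 is torsion at every level.

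### The invariant in terms of one diagram

Apply Lemma 6 successively to the handles of W₁, starting with Z = {w}. Take δ below the degrees of all generators for Y₁, with a margin of two. This produces a set Z₁. Do the same for the reversed W₂, using isotopies that also avoid Z₁, to produce a set Z₂. Then transpose the maps for W₂.

We obtain one diagram for Y, with twisted complex 𝒞. Match the reference domains on the two sides so that their sum represents 𝔰.

Let G_j ⊂ H₂(Y) be the image of H₂(Y_j). It preserves the levels indexed by Z_j. The quotient H₂(Y)/(G₁+G₂) is the image of H₂(Y) in H₂(X), so it is finite. Dividing by these group actions gives maps

CF⁻(Y₁) → A → B^∞ → E → CF⁺(Y₂),

where

A = 𝒞⁻_{Z₁}/G₁, B^∞ = 𝒞/(G₁+G₂), E = 𝒞⁺_{Z₂}/G₂.

The map A → B^∞ is the projection. The map B^∞ → E sends an element to the sum of its lifts. By Lemma 6, the first map identifies the top homology of A with that of CF⁻(Y₁). The last map is an isomorphism on homology in the bottom degree.

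The complexes A and E are finite-dimensional in each degree. Indeed, for each generator and degree the basis elements are the lattice points of a rational polyhedron in H₂(Y)/G_j. Lemma 6 shows inductively that its recession cone is zero. This property is unaffected by changing the constants or making Heegaard moves.

Composing the triangle maps through B^∞ counts the chains of triangles whose sum differs from the reference only by domains at the two ends. These are exactly the chains representing 𝔰. So the composition law gives the map of (W,𝔰), with no other Spin^c structures (compare [JM]).

Let ξ ∈ A be a cycle representing the top class. Since the first handle has positive square, ξ = ∂η in B^∞ for some η. The image of η in E is a cycle. Its class in HF⁺(Y₂) is independent of η, since the last handle also has positive square when read from Y₂.

This class is the image of the top class under the mixed map. To see this, choose η to come from the level just after the first handle. That level is an admissible cut, because h has nonzero square. Hence Φ = 0 exactly when U^{d/2}η is a boundary in E.

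Choose M so that every basis element of degree at most deg ξ + 2 has ℓ_w ≥ −M. Let B ⊂ B^∞ be given by ℓ_w ≥ 0. Let E_M be the subquotient of 𝒞/G₂ given by ℓ_w ≥ 0 and by ℓ_z < M for all z ∈ Z₂. Multiplying the natural maps by U^M and U^{d/2} respectively gives a sequence with zero composite,

A → B → E_M.  (3)

Our criterion becomes:

**(†)** Φ(X,𝔰) = 0 if and only if there are η ∈ B and ζ ∈ E_M with ∂η = U^M ξ and ∂ζ = U^{d/2}η.

Equivalently, the top class of A lifts to the homology of the total complex of (3). So (†) is preserved by any map of such sequences that induces isomorphisms on homology in all degrees above a suitable computable bound.

### Passing to a flat diagram

Cone the points of Z₁ ∪ Z₂ to a vertex in each handlebody, avoiding the compressing discs. This gives a graph Γ ⊂ Y with two vertices and an edge e_z through each point z.

In the proof of Lemma 4, isotope Γ so that it projects injectively to S³∖J, and put its image in grid position together with J. Stretch the two vertices into a horizontal and a vertical segment, with e_w the corner where they meet. The other edges are rectilinear paths that leave the first segment vertically and reach the second horizontally. Tilt only the arcs of J.

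Each edge e_z with z ≠ w now meets Σ in an odd number of points. Mark them alternately with the label z and as basepoints, beginning and ending with z. Include these basepoints and w in the construction of Lemma 4, and declare all the other basepoints free. The result is an N-flat diagram for the exterior of Γ with meridional sutures, with one ball removed for each free basepoint.

The same sutured manifold arises from our diagram for Y by (F3). To add a basepoint on e_z, replace a point labelled z by the two small circles, with a point labelled z on each side of the lens. Add the free basepoints next to w. By (F2), a search as in Section 5 finds Heegaard moves from such a diagram to an N-flat one. Carry the reference domains, gradings and groups G_j along these moves.

It remains to follow (3) through this process. In a multi-pointed diagram, a basis element is a monomial times a twisted generator (**x**, D). Here D is taken modulo the components of Σ∖α and Σ∖β. Let ℓ_w be the exponent of the variable U of w. For z ≠ w, set

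ℓ_z = a_z + n_z(D) − n′_z(D) + c_z.

In this formula a_z is the total exponent of the basepoints on e_w ∪ e_z, and n′_z is the total multiplicity at those basepoints. The term n_z is the total multiplicity at the points labelled z.

A domain raises ℓ_z by its multiplicity at the points labelled z. So the same inequalities define a sequence (3), and Heegaard moves preserve it up to homotopy equivalence.

When a basepoint is added, the lens contains no labelled point. Hence the term U′ in (F3) preserves every level. It matches the basis of the source of the cone with the basis elements of the target that are divisible by U′. Filtering by the power of U′ shows that the old complex includes quasi-isomorphically into the new one. This holds for each of A, B and E_M.

Finally, set all free variables equal to a single variable V, and put V^N = 0. By (F3), the first free basepoint changes the homology of each complex to that of the cone of U^N. Each further free basepoint adds, as a direct summand, a copy of the whole sequence with degrees lowered by one.

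Let b be the largest degree of a generator in the one-pointed diagram for Y. Passing to the cone of U^N does not affect homology in degrees above b − 2N + 1. So we can choose N in advance such that both the top class of A and the criterion (†) are unchanged.

In the flat diagram, these truncated complexes are finite-dimensional in each degree. Their differentials involve only domains of total multiplicity less than N at the free basepoints, so Proposition 5 computes them. Criterion (†) is now a finite system of linear equations over F. ∎
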